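\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}\nc{\ol}{\overline}\nc{\wt}{\widetilde}\nc{\ul}{\underline}
\nc{\CA}{\mathcal A}\nc{\CB}{\mathcal B}\nc{\CC}{\mathcal C}\nc{\CG}{\mathcal G}
\nc{\CH}{\mathcal H}\nc{\CJ}{\mathcal J}\nc{\CK}{\mathcal K}\nc{\CL}{\mathcal L}
\nc{\CM}{\mathcal M}\nc{\CN}{\mathcal N}\nc{\CO}{\mathcal O}\nc{\CP}{\mathcal P}
\nc{\CT}{\mathcal T}\nc{\CZ}{\mathcal Z}
\nc{\BA}{\mathbb A}\nc{\BD}{\mathbb D}\nc{\BG}{\mathbb G}\nc{\BP}{\mathbb P}
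\nc{\sfe}{\mathsf e}\nc{\fp}{\mathfrak p}\nc{\fq}{\mathfrak q}\nc{\fs}{\mathfrak s}
\nc{\bi}{\mathbf i}\nc{\cG}{\check G}\nc{\cN}{\check N}
\nc{\tX}{\wt X}\nc{\tx}{\wt x}
\nc{\Bun}{\on{Bun}}\nc{\BunNb}{\ol{\Bun}_{\CN}}\nc{\Gr}{\on{Gr}}\nc{\IC}{\on{IC}}
\nc{\ICs}{\IC^{\frac{\infty}{2}}}\nc{\Ran}{{\on{Ran}}}\nc{\Conf}{\on{Conf}}
\nc{\SI}{\on{SI}}\nc{\glob}{{\on{glob}}}\nc{\Fact}{\on{Fact}}\nc{\Shv}{\on{Shv}}
\nc{\Hom}{\on{Hom}}\nc{\RHom}{\on{RHom}}\nc{\Lie}{\on{Lie}}\nc{\Wt}{\on{Wt}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The semi-infinite IC sheaf for ramified groups]
{The semi-infinite intersection cohomology sheaf\\ for ramified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend Gaitsgory's description of the semi-infinite intersection cohomology sheaf from split groups to all simply connected semi-simple groups over the function field of a curve. Wild ramification is allowed.

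For a special parahoric model, we identify the middle extension on the Ran Grassmannian with the pullback of the IC sheaf of Drinfeld's compactification, write its fibers as colimits of Satake sheaves, and compute its restrictions to the strata and its stalks. At a ramified point the dual unipotent group is replaced by its subgroup of inertia invariants. The coefficients may have positive characteristic, with one exception, which cannot be dropped. With coefficients of characteristic zero, we obtain the colimit formula and the stalks for every parahoric model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\ssec{The problem}

\sssec{}
Let $X$ be a smooth projective connected curve over an algebraically closed field $k$. For a split simply connected group $G$, Gaitsgory \cite{Ga2} defined an object $\ICs_\Ran$ on the Ran Grassmannian as a middle extension. He proved that it is the pullback of the IC sheaf of Drinfeld's compactification (Theorem 3.3.3 there), that it is a colimit of translated Satake sheaves (Theorem 2.7.2), and that its restrictions to the strata are given by the factorization algebra of the dual unipotent group (Theorem 2.4.5).

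These results were extended to parabolic subgroups in \cite{DL,Ha,FH}. Their pointwise form, which goes back to \cite{Ga1}, was extended to coefficients of good characteristic in \cite{ADR1,ADR2}; see also \cite{RS}. All of these works concern the constant group scheme $G\times X$.

\sssec{}
Here we take for $G$ an \emph{arbitrary} simply connected semi-simple group over $k(X)$. To our knowledge, even the stalks of the IC sheaf of Drinfeld's compactification were not known in this generality.

Two difficulties arise at a point $x$ where $G$ ramifies. First, the colimit formula requires certain !-fibers to live in degrees $\geq 2$. For a split group this is automatic, because $x$ can be moved along the curve. At a ramified point the axioms of intersection cohomology only give degrees $\geq 1$. Second, the colimit of \cite{Ga2} is the wrong object: when the moving points reach $x$, its weight spaces are still those of the whole dual unipotent group, whereas the answer turns out to involve only the inertia invariants. We therefore argue in the opposite direction, starting from the global IC sheaf.

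\ssec{The setting}\label{ss:setting}

\sssec{}
By Steinberg's theorem $G$ is quasi-split. Fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$. Let $\tX\to X$ be a Galois cover with group $\Gamma$, possibly ramified, over which $T$ splits. Then $G$ is the twist of a split group $G_0$ by a pinned action of $\Gamma$. For $x\in X$ we choose $\tx\in\tX$ over it, with stabilizer $I_x\subset\Gamma$. We write $\CO_x\subset F_x$ for the completed local ring and its field of fractions.

A \emph{parahoric model} is a smooth affine group scheme $\CG$ over $X$ with generic fiber $G$, such that each $\CG_{\CO_x}$ is the parahoric group scheme of a facet in the apartment of $T$. (Every facet is $N(F_x)$-conjugate to one in this apartment, so the last condition is a normalization.) The model is \emph{special} if all these facets are special vertices. Let $\CN$ be the closure of $N$ in $\CG$, and $d=\dim\Bun_\CN$.

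\sssec{}
Let $\Pi$ be the set of simple coroots of $G_0$, let $\Lambda$ be the coroot lattice, and let $\Lambda^{\on{pos}}$ be the monoid spanned by $\Pi$. Consider the smooth curve
$$X'=(\tX\times\Pi)/\Gamma.$$
Let $\Conf$ be the scheme of effective divisors on $X'$, with connected components $\Conf^\theta$. We write $|D|$ or $|\theta|$ for the degree. For $\lambda=\sum n_\alpha\alpha\in\Lambda$ we put $\lambda\cdot\tx=\sum n_\alpha[(\tx,\alpha)]$. This identifies the coinvariants $\Lambda_{I_x}$ with the group $\Lambda_x$ of divisors on $X'$ lying over $x$.

\sssec{}
The field of coefficients $\sfe$ is a finite field of characteristic $\ell$ or an algebraic extension of $\mathbb Q_\ell$, where $\ell\neq\on{char}k$. We assume:

\smallskip
\noindent(H) \emph{If $\on{char}\sfe=2$, then no $I_x$ interchanges two adjacent nodes of the Dynkin diagram.}
\smallskip

\noindent Thus we only exclude ramified odd unitary groups with coefficients of characteristic $2$. Let $\cG$ be the dual group over $\sfe$, with its pinned action of $\Gamma$. Let $\cN\subset\cG$ be the maximal unipotent subgroup whose roots are the \emph{negative} coroots, so that $\CO(\cN)$ is graded by $\Lambda^{\on{pos}}$.

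\ssec{The results}

\sssec{}
Let $\CG$ be special. We will define Drinfeld's compactification $\BunNb$ and its IC sheaf $\IC_\glob$. Each point of $\BunNb$ has a \emph{defect} $D\in\Conf$, and this gives strata
$$\BunNb\overset{\bi^\theta}\longleftarrow\BunNb^{=\theta}\overset{p^\theta}\longrightarrow\Conf^\theta.$$
The closed semi-infinite orbit $\ol S{}^0_\Ran$ in the Ran Grassmannian of $\CG$ has a map $\pi_\Ran$ to $\BunNb$.

For a finite non-empty set $R\subset X$, put $\Gr_R=\prod_{x\in R}G(F_x)/\CG(\CO_x)$ and $\Lambda_R=\bigoplus_{x\in R}\Lambda_x$. Each $\nu\in\Lambda_R$ defines a translation $t^\nu$ of $\Gr_R$. For dominant $\nu$, let $\CJ_*(\nu)$ be the costandard spherical perverse sheaf. It is the IC sheaf of a Schubert variety if $\on{char}\sfe=0$.

\begin{mainthm}\label{t:A}
{\em(a)} The middle extension $\ICs_\Ran$ of the dualizing sheaf of the open stratum of $\ol S{}^0_\Ran$ is canonically isomorphic to $\pi_\Ran^!(\IC_\glob)[d]$.

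{\em(b)} Its !-restriction to $\Gr_R$ is canonically isomorphic to
$$\colim_{\nu\in\Lambda_R\ \mathrm{dominant}}\ t^{-\nu}\cdot\CJ_*(\nu)[2|\nu|].$$
After !-restriction to any subscheme of finite type, this system is eventually constant.
\end{mainthm}

In Sect.~\ref{ss:Fact} we attach to the $\Gamma$-algebra $\CO(\cN)$ a constructible sheaf $\Fact(\CO(\cN))$ on $\Conf$. Its stalk at $D=\sum D_x$ is the dual of $\bigotimes_x\CO(\cN^{I_x})_{D_x}$.

\begin{mainthm}\label{t:B}
There are canonical isomorphisms
\begin{align*}
(\bi^\theta)^!\IC_\glob&\simeq(p^\theta)^!\Fact(\CO(\cN))[2|\theta|-d],\\
(\bi^\theta)^*\IC_\glob&\simeq(p^\theta)^!\,\BD\Fact(\CO(\cN))[2|\theta|-d].
\end{align*}
\end{mainthm}

Let $\Phi_x\subset\Lambda_x$ be the set of positive roots of the group $\cG^{I_x}$, formed in characteristic zero.

\begin{mainthm}\label{t:C}
The stalk of $\IC_\glob[-d]$ at a point with defect $D$ lives in even degrees. Its dimension in degree $2(|D|-j)$ is the number of ways to write $D$ as an unordered sum of $j$ elements of $\bigcup_x\Phi_x$.
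\end{mainthm}

Without (H), Theorems \ref{t:A}(b), \ref{t:B} and \ref{t:C} are false; see Sect.~\ref{ss:example}.

\sssec{}
In characteristic zero we also remove the assumption that the model is special. The notation in the next statement is made precise in Sect.~\ref{ss:parahoric statement}.

\begin{mainthm}\label{t:D}
Let $\on{char}\sfe=0$, and let $\CG'$ be any parahoric model. Let $\IC'_\glob$ be the IC sheaf of the closure of $\Bun_{\CN'}$, and $d'=\dim\Bun_{\CN'}$. Then the !-pullback of $\IC'_\glob[d']$ to the partial affine flag variety $\Gr'_R$ is isomorphic to
$$\colim_\nu\ t^{-\nu}\cdot\CL^\nu[n_\nu],$$
where $\CL^\nu$ is the IC sheaf of the Schubert variety through $t^\nu$, and $n_\nu$ is its dimension. The !-fibers of this system are eventually constant. In particular, the stalks of $\IC'_\glob$ are given by stable values of Kazhdan--Lusztig polynomials for the affine Weyl groups of the $G_{F_x}$.
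\end{mainthm}

\sssec{}
For split $G$ and $\on{char}\sfe=0$, Theorems \ref{t:A} and \ref{t:B} specialize to the results of \cite{Ga1,Ga2}, and Theorem \ref{t:C} to that of \cite{FFKM,BFGM}. The split case at Iwahori level was studied in \cite{FFKM,ABBGM}. We do not treat parabolic subgroups or Hecke eigen-structures, and we do not determine the stalks when (H) fails.

\ssec{Method and organization}

\sssec{}
Sect.~\ref{s:glob} adapts Drinfeld's compactification and the Zastava spaces of \cite{FFKM,BFGM} to $\CG$. Sect.~\ref{s:Ran} proves Theorem \ref{t:A}(a), using a contractibility statement modeled on \cite{Bar} and \cite[Appendix A]{Ga2}.

The key step is in Sect.~\ref{s:van}. We show that the missing degree in the estimate of !-fibers is the kernel of a specialization map on the top cohomology of Zastava fibers. We then prove that this map is injective by comparing it with nearby cycles.

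Theorem \ref{t:A}(b) is deduced in Sect.~\ref{s:colim}, and Theorems \ref{t:B} and \ref{t:C} in Sect.~\ref{s:strata}. There we use the idea that degeneration of Mirkovi\'c--Vilonen cycles computes the product in $\CO(\cN)$; see \cite{FFKM,BKK}. Sect.~\ref{s:parahoric} deduces Theorem \ref{t:D} by convolution, following an idea of \cite{ABBGM}.

\ssec{Conventions}

\sssec{}
For a scheme of finite type, $\Shv$ is the ind-completed constructible derived category. It is extended to prestacks using !-pullbacks, as in \cite{Ga2}. We trivialize Tate twists. The word \emph{sheaf} without qualification, and the word \emph{degree}, refer to the ordinary t-structure. We write $K_z$ and $K^!_z$ for the stalk and the !-fiber of $K$ at $z$.

We call a map of prestacks \emph{contractible} if !-pullback along each of its base changes is fully faithful on constructible complexes.

Fix a dense open $X^\circ\subset X$ over which $\tX$ is \'etale and $\CG$ is the descent of $G_0\times\tX$. Until Sect.~\ref{s:parahoric} the model $\CG$ is special.

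\section{Drinfeld's compactification and Zastava spaces}\label{s:glob}

In this section we set up the geometry, and reduce the study of $\IC_\glob$ to that of a single complex $\CC$ on $\Conf$.

\ssec{The basic affine space}

\sssec{}
By \cite{BT}, the closures $\CT,\CN,\CN^-$ of $T,N,N^-$ in $\CG$ are smooth, and $\Omega=\CN^-\times_X\CT\times_X\CN$ is open in $\CG$. Put $\CB=\CT\CN$ and $\CB^-=\CT\CN^-$. The fundamental weights identify $\CT$ with $\on{Res}_{X'/X}\BG_m$, the group of units of the monoid $\ol\CT=\on{Res}_{X'/X}\BA^1$. Hence $\CT$-torsors are line bundles on $X'$, and $T(F_x)/\CT(\CO_x)=\Lambda_x$. We write $t^\mu$ for a representative of $\mu$. Since $\CG$ is special,
\begin{equation}\label{e:Iwasawa}
G(F_x)=\bigsqcup_{\mu\in\Lambda_x}N(F_x)\,t^\mu\,\CG(\CO_x).
\end{equation}

Let $\tau:\BG_m\to\CT$ be the sum of the positive coroots. Conjugation by $\tau$ contracts $\CN$, so $\CO(\CN)$ is locally a polynomial algebra on homogeneous generators of positive degree. The degrees filter $\CN$ by $\CT$-stable normal subgroups, whose successive quotients are vector bundles with linear $\CT$-action. Since vector bundles on affine schemes have no higher cohomology, we obtain the following statement, valid for any parahoric model.

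\begin{lem}\label{l:unip}
Let $S$ be affine, and let $U\subset S\times X$ be the complement of a relative effective divisor of positive degree. Let $\CN_1$ be the twist of $\CN$ by a $\CT$-torsor on $S\times X$. Then every $\CN_1$-torsor on $U$ is trivial. Its functor of trivializations is an increasing union of vector bundles over $S$, and so is contractible over $S$.
\end{lem}

\sssec{}\label{sss:Y}
The projection $\Omega\to\CT$ extends to a map $\delta:\CG\to\ol\CT$. Indeed, on the generic fiber it is given by the principal minors, and $\Omega$ is dense in every fiber of the regular scheme $\CG$. We have $\delta^{-1}(\CT)=\Omega$, since the complement of the relatively affine open $\Omega$ in $\delta^{-1}(\CT)$ has codimension $\geq2$.

Choose a finitely generated $\CO_X$-subalgebra $\CA\subset\CO(\CG)^\CN$ which is stable under left translations by $\CG$ and right translations by $\CT$. We take it so large that it has generic fiber $\CO(G)^N$, contains the coordinates of $\delta$, and satisfies $\CA[\on{Nm}(\delta)^{-1}]=\CO(\CN^-\times_X\CT)$. Put $Y=\on{Spec}_X\CA$, and let $v$ be the image of the unit section.

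The orbit map $\CG\to Y$ is smooth on $\Omega$, hence everywhere. The stabilizer of $v$ lies in $\delta^{-1}(1)\subset\Omega$, so it equals $\CN$. Thus $Y^\circ=\CG/\CN$ is open in $Y$. The right action of $\CT$ on $Y$ extends to $\ol\CT$: this holds generically, and $\CA\otimes(\CO(\CT)/\CO(\ol\CT))$ has no $\CO_X$-torsion.

\ssec{The compactification}

\sssec{}
Let $\BunNb$ classify $\CG$-torsors $\CP$ on $X$ with a section $\kappa$ of $Y_\CP$ that generically lands in $Y^\circ_\CP$. It is representable and of finite type over $\Bun_\CG$, which is algebraic by \cite{He}. It contains $\Bun_\CN$ as an open substack. We let $\IC_\glob$ be the middle extension of $\sfe_{\Bun_\CN}[d]$.

By \eqref{e:Iwasawa}, at a point $x$ the section $\kappa$ lies in $\CG(\CO_x)t^{D_x}v$ for a unique $D_x\in\Lambda_x$. The section $t^{D_x}v$ is regular if and only if $D_x$ is effective: apply $\delta$ for one implication, and use the action of $\ol\CT$ for the other. It lands in $Y^\circ$ if and only if $D_x=0$. We call $D=\sum D_x$ the \emph{defect}. This criterion also shows that enlarging $\CA$ changes $\BunNb$ only by nilpotents.

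\sssec{}
Let $\BunNb^{=\theta}$ classify $D\in\Conf^\theta$ together with a $\CB$-torsor that induces the $\CT$-torsor $\CO(D)$. The map $\bi^\theta$ is given by $\kappa=v\cdot1_D$. The projection $p^\theta$ is smooth, and has a section $\sigma^\theta$ given by the split torsors. Since $\CT$ acts on $\det\Lie\CN$ by the square of the norm, Riemann--Roch shows that $p^\theta$ has relative dimension $d-2|\theta|$.

\begin{lem}
The maps $\bi^\theta$ are universal homeomorphisms onto locally closed substacks, which partition $\BunNb$. The union of the strata with $|\theta|\leq m$ is open.
\end{lem}

\begin{proof}
Regularity of $\kappa\cdot1_D^{-1}$ defines a closed substack of $\BunNb\times\Conf^\theta$. Its geometric points are the pairs for which the defect is $\geq D$. It is proper over $\BunNb$, so its image is closed. Its open part where $\kappa\cdot1_D^{-1}$ lands in $Y^\circ$ is $\BunNb^{=\theta}$. This part is the preimage of the complement of the closed images for larger $\theta$, and on it the projection is injective on geometric points.
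\end{proof}

\ssec{The global semi-infinite category}

\sssec{}
Let $\SI_\glob$ be the category of constructible complexes on $\BunNb$ whose !-restriction to each stratum is pulled back from $\Conf^\theta$.

For $y\in X$, a subscript $y$ will denote the open locus where the relevant divisor avoids the fiber over $y$. Let $\CH_y$ classify two points of $(\BunNb)_y$ with an isomorphism over $X-y$, and let $h_1,h_2$ be its projections. Near $y$ such points are $\CN$-torsors. Bounding their relative position by
$$N^n=\tau(t)^{-n}\CN(\CO_y)\tau(t)^n,$$
where $t$ is a uniformizer, we write $\CH_y$ as a union of closed substacks $\CH^n_y$. On $\CH^n_y$ both projections are fibrations in the affine spaces $N^n/N^0$, and they give the same defect.

Call a complex $K$ \emph{equivariant} if $h_1^!K\simeq h_2^!K$ on $\CH_y$ for every $y$. By smooth base change, $\IC_\glob$ is equivariant. So are the !- and *-extensions of $(p^\theta)^!E$, for $E$ constructible on $\Conf^\theta$. The isomorphisms for different $n$ agree, being determined by their restrictions to one stratum.

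\begin{prop}\label{p:SI}
The functor $(p^\theta)^!$ is fully faithful, and every equivariant complex lies in $\SI_\glob$. The category $\SI_\glob$ is stable under Verdier duality and perverse truncations.
\end{prop}

\begin{proof}
Modifying the split torsor at $y$ gives a map
$$u:\Conf^\theta_y\times\, N(F_y)/\CN(\CO_y)\to(\BunNb^{=\theta})_y.$$
It is contractible by Lemma \ref{l:unip}. So is $p^\theta\circ u$, and the first claim follows. If $K$ is equivariant and $K^\theta=(\bi^\theta)^!K$, then $u^!K^\theta\simeq u^!(p^\theta)^!(\sigma^\theta)^!K^\theta$. Hence $K^\theta$ is a pullback over each $\Conf^\theta_y$, and therefore over $\Conf^\theta$.

On a finite open union of strata, $\SI_\glob$ is generated by the *-extensions of the objects $(p^\theta)^!E$. Their duals are !-extensions of the same form, so $\SI_\glob$ is stable under duality. Thus *-restrictions to the strata are also pullbacks. The last claim follows by gluing t-structures.
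\end{proof}

\ssec{Zastava spaces}

\sssec{}
Let $\CZ$ classify sections of $\CB^-\backslash Y\to X$ that generically land in the open substack $\CB^-\backslash\delta^{-1}(\CT)=X$. The maps $\delta$ and $a\mapsto v\cdot a$ give a projection $\fp:\CZ\to\Conf$ and a section $\fs$ of it. Induction to $\CG$ gives $\fq:\CZ\to\BunNb$, and $\fq\circ\fs=\bi^\theta\circ\sigma^\theta$. Put $\CZ^\theta=\fp^{-1}(\Conf^\theta)$ and $\CZ^\circ=\fq^{-1}(\Bun_\CN)$.

A point of $\CZ$ is canonically trivialized away from the image in $X$ of its divisor. This has two consequences. First, the finite type stack $\CZ^\theta$ admits a monomorphism to a Beilinson--Drinfeld Grassmannian, so it is a separated scheme. Second, $\CZ$ \emph{factorizes}: over pairs of divisors with disjoint images in $X$, its pullback along the (\'etale) addition map is $\CZ\times\CZ$.

Conjugation by $\tau^{-1}$ extends to an action of the monoid $\BA^1$ on $\CB^-$. It also does so on $Y$, because $\CA\subset\CO(\CN^-\times_X\CT)$. We obtain an action of $\BA^1$ on $\CZ$ in which $0$ acts as $\fs\circ\fp$.

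\begin{prop}\label{p:Zast}
The scheme $\CZ^\circ\cap\CZ^\theta$ is smooth of dimension $2|\theta|$. If $\IC_\CZ$ denotes the middle extension from $\CZ^\circ$, then $\fq^!\IC_\glob[d]\simeq\IC_\CZ[2|\theta|]$ on $\CZ^\theta$.
\end{prop}

\begin{proof}
The scheme $\CZ$ is open in $\BunNb\times_{\Bun_\CG}\Bun_{\CB^-}$. Hence $\fq$ is smooth over $D\in\Conf$ provided $H^1(X,(\Lie\CN)_{\CO(D)})=0$. Let $\lambda\in\Lambda$ represent $\theta$. On $\tX$ this vector bundle is filtered by line bundles, indexed by the positive roots $\check\alpha$, of degrees $\langle\sum_\gamma\gamma\lambda,\check\alpha\rangle+\text{const}$. If these are large, it has no non-zero map to the pullback of $\Omega^1_X$, so $H^1$ vanishes by Serre duality. The proposition follows for such $\theta$, the dimension being given by Riemann--Roch.

For general $\theta$, pick $y\in X^\circ$ and $m\gg0$. Choose $z\in\CZ^\circ$ over the divisor $m\tau\cdot\wt y$. It exists because $\CG$ is split at $y$, so that the fiber is a non-empty intersection of semi-infinite orbits \cite{MV}. The first case applies to the component of $z$, and to its sum with $\theta$. Factorization then gives the assertions on $\CZ^\theta_y$, with $\fq$ replaced by $\fq(-,z)$. The maps $\fq$ and $\fq(-,z)$ are isomorphic over $X-y$, so they lift to $\CH_y$ and give isomorphic pullbacks of $\IC_\glob$. Finally, the $\CZ^\theta_y$ cover $\CZ^\theta$, and being a middle extension is a local property.
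\end{proof}

\sssec{}
By the contraction principle \cite[Proposition 3.2.2]{DG},
$$\CC:=\fs^!\IC_\CZ\simeq\fp_!\IC_\CZ.$$
The complex $\CC$ factorizes. On $\Conf^\theta$ with $\theta\neq0$ it lives in perverse degrees $\geq1$. Propositions \ref{p:SI} and \ref{p:Zast} give
\begin{equation}\label{e:strata}
(\bi^\theta)^!\IC_\glob[d]\simeq(p^\theta)^!\,\CC[2|\theta|].
\end{equation}

\section{The Ran space version}\label{s:Ran}

In this section we define $\ICs_\Ran$ and prove Theorem \ref{t:A}(a).

\ssec{The semi-infinite category}

\sssec{}
A point of $\Gr_{\CG,\Ran}$ is a finite non-empty set $J$ of points of $X$, together with a $\CG$-torsor $\CP$ trivialized away from $J$. Let $\ol S{}^0_\Ran$ be the closed subfunctor on which $v$ extends to a regular section of $Y_\CP$. Let $\pi_\Ran$ be its forgetful map to $\BunNb$, and let $S^\theta_\Ran$ be the base change of $\BunNb^{=\theta}$.

Let $\SI_\Ran\subset\Shv(\ol S{}^0_\Ran)$ consist of the objects whose !-restriction to each $S^\theta_\Ran$ is the pullback of $E^\theta[2|\theta|]$, for a constructible complex $E^\theta$ on $\Conf^\theta$. Call such an object \emph{coconnective} if all $E^\theta$ live in perverse degrees $\geq0$.

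\begin{thm}\label{t:Ran}
The map $\pi_\Ran$ is contractible. The coconnective objects define a t-structure on $\SI_\Ran$, and $\pi_\Ran^![d]:\SI_\glob\to\SI_\Ran$ is a t-exact equivalence.
\end{thm}

The equivalence commutes with !-restriction to the strata. So the !- and *-extensions of $\omega_{S^0_\Ran}$ exist in $\SI_\Ran$, and we define $\ICs_\Ran$ as the image of the map between their zeroth cohomologies. Theorem \ref{t:A}(a) is then a consequence of Theorem \ref{t:Ran}. For split $G$ this definition agrees with that of \cite{Ga2}, by Sects.~4.2 and 4.4 there.

\ssec{Proof of Theorem \ref{t:Ran}}

\sssec{}
Let $S\to\BunNb$ be a map from an affine scheme. Let $W\subset S\times X$ be the locus where $\kappa$ leaves $Y^\circ$; it is finite over $S$. Let $\Ran_W\subset S\times\Ran$ consist of those $J$ whose graphs contain $W$ set-theoretically. The base change of $\ol S{}^0_\Ran$ to $S$ is contractible over $\Ran_W$, by Lemma \ref{l:unip}. It remains to treat $\Ran_W\to S$.

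We may work fppf locally on $S$. Locally $W$ lies in a relative divisor, which becomes a sum of graphs after a finite flat cover. So we may assume that $\Ran_W\to S$ has a section $J_0$.

Fix two constructible complexes on $S$. For a prestack over $S$, let $h(-)$ denote $\RHom$ between their pullbacks. Consider the prestack of pairs $J\subset J'$ with $J\in\Ran_W$. Its projection to $J$ is contractible by \cite[Lemma 4.1.2]{Ga2}. Hence the two sections $J\subset J$ and $J\subset J\cup J_0$ induce the same map on $h$. Composing with the projection to $J'$, we see that $J\mapsto J\cup J_0$ acts as the identity on $h(\Ran_W)$.

This self-map factors through $S\times\Ran$, and $h(S\times\Ran)=h(S)$ because $\Ran$ is contractible. So $h(S)\to h(\Ran_W)$ is split surjective. It is split injective thanks to $J_0$. Thus $\pi_\Ran$ is contractible.

\sssec{}
On the union of the strata with $|\theta|\leq m$, an object of $\SI_\Ran$ is a finite extension of the *-extensions of its !-restrictions to the strata. These come from $\SI_\glob$, by base change and Proposition \ref{p:SI}. By full faithfulness, so does the object itself, compatibly with $m$. Finally, the two notions of coconnectivity match because $p^\theta$ is smooth of relative dimension $d-2|\theta|$. \qed

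\section{A vanishing theorem}\label{s:van}

In this section we prove that $\CC$ is a sheaf, and that its !-fibers at non-zero divisors live in degrees $\geq2$.

\ssec{Recollections on the twisted affine Grassmannian}

\sssec{}\label{sss:Satake}
Write $\CO_R$ and $F_R$ for the products over $x\in R$. Let $S^\mu$ and $S^{-,\mu}$ be the orbits of $t^\mu\in\Gr_R$ under $N(F_R)$ and $N^-(F_R)$. For dominant $\nu$, let $\Gr^\nu$ be the $\CG(\CO_R)$-orbit of $t^\nu$. It has dimension $2|\nu|$. Let $\CJ_!(\nu)$ and $\CJ_*(\nu)$ be the zeroth perverse cohomologies of the !- and *-extensions of $\sfe_{\Gr^\nu}[2|\nu|]$.

We use the following facts. They are due to \cite{MV} for split groups, to \cite{Zh,Ri1} for ramified groups with $\on{char}\sfe=0$, and to \cite{ALRR} for other coefficients.

\smallskip
\noindent(a) The closure $\ol{\Gr}{}^\nu$ meets $S^{\nu-\mu}$ only for effective $\mu$. Its intersection with $S^\nu$ is the open subset $\CN(\CO_R)t^\nu$ of $\Gr^\nu$. Its intersection with $S^{-,\nu-\mu}$ has dimension $\leq|\mu|$.

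\smallskip
\noindent(b) For a $\CG(\CO_R)$-equivariant perverse sheaf $\CJ$, the spaces $H_c^\bullet(S^\mu,\CJ)$ and $H_c^\bullet(S^{-,\mu},\CJ)$ live in degrees $2|\mu|$ and $-2|\mu|$, respectively. Denote the second by $\Wt_\mu(\CJ)$. Then
$$\Wt_{\nu-\mu}(\CJ_!(\nu))=H_c^{2|\mu|}(\Gr^\nu\cap S^{-,\nu-\mu},\sfe).$$

\noindent(c) These perverse sheaves form a rigid monoidal category under convolution. If $\on{char}\sfe=0$, then $\CJ_!(\nu)=\CJ_*(\nu)$ is simple.

\smallskip
\noindent(d) For $R=\{x\}$ this category is equivalent to $\on{Rep}(\cG^{I_x})$, and $\dim\Wt_\mu$ is the multiplicity of the weight $\mu$. Nearby cycles on the Beilinson--Drinfeld Grassmannian correspond to restriction from $\cG$ to $\cG^{I_x}$. In the split case $\CJ_!(\nu)$ corresponds to the Weyl module $V^\nu$.

\smallskip
We invoke (d) only under (H), in which case $\cG^{I_x}$ is reductive.

\sssec{}\label{sss:fibers}
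Let $\ol S{}^0_R\subset\Gr_R$ be the fiber of $\ol S{}^0_\Ran$ over $R$, with its map $\pi_R$ to $\BunNb$. It is the union of the $S^{-\mu}$ with $\mu$ effective, and the points of $S^{-\mu}$ have defect $\mu$. The fibers of $\CZ$ and $\CZ^\circ$ over $\mu\in\Lambda_R$ are
$$\CZ_\mu=\ol S{}^0_R\cap S^{-,-\mu},\qquad\CZ^\circ_\mu=S^0\cap S^{-,-\mu},$$
and on them $\fq=\pi_R$. So $\CZ_\mu$ is stratified by its intersections with the $S^{-\mu'}$, for $0\leq\mu'\leq\mu$. These are translates of $\CZ^\circ_{\mu-\mu'}$, and the one with $\mu'=\mu$ is the point $\fs(\mu)=t^{-\mu}$.

Write $\nu\gg0$ to mean that $\nu$ is far from the walls of the dominant chamber. The groups $t^{-\nu}\CN(\CO_R)t^\nu$ exhaust $N(F_R)$, and $\CZ^\circ_\mu$ is of finite type. By (a), for $\nu\gg0$ the translate $t^\nu\CZ^\circ_\mu$ is open in $\Gr^\nu\cap S^{-,\nu-\mu}$. In particular $\dim\CZ^\circ_\mu\leq|\mu|$.

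Define a sheaf $\CC^\circ$ on $\Conf$ by
$$\CC^\circ|_{\Conf^\theta}=R^{2|\theta|}(\fp|_{\CZ^\circ})_!\,\sfe.$$
It maps to $H^0(\CC)$. By (b), for $\nu\gg0$ we have an injection
$$c_\nu:\CC^\circ_\mu\hookrightarrow\Wt_{\nu-\mu}(\CJ_!(\nu)).$$

\ssec{Specialization}

\sssec{}
Let $C=\on{Spec}k[\![z]\!]$, with geometric generic point $\eta$. Let $\tx_1,\dots,\tx_n:C\to\tX$ send the closed point to $\tx$. We consider two cases:
\begin{itemize}
\item[(I)] $n=1$, and $C$ is the completion of $\tX$ at $\tx$;
\item[(II)] $n=2$, $x\in X^\circ$, and $\tx_1\neq\tx_2$.
\end{itemize}
Let $\Gr_C$ be the corresponding Beilinson--Drinfeld Grassmannian. Its special fiber is $\Gr_x$, and its fiber at $\eta$ is a product of $n$ Grassmannians of $G_0$.

Take dominant $\nu_1,\dots,\nu_n\in\Lambda$ and put $\nu=\sum\nu_j\cdot\tx$. Let $M\subset\Gr_C$ be the closure of $\prod\Gr^{\nu_j}$. Its reduced special fiber is $\ol\Gr{}^\nu$, and the union $M^\circ$ of the open orbits in the two fibers is open and smooth over $C$. (See \cite{Ri1} in case (I). In case (II) the convolution variety maps isomorphically over $M^\circ$.)

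Let $\Psi$ be the nearby cycles of $\boxtimes_j\CJ_!(\nu_j)$. It is perverse, and equals $\sfe[2|\nu|]$ on $\Gr^\nu$. So there is a canonical map $f:\CJ_!(\nu)\to\Psi$.

\begin{lem}\label{l:square}
Let $\mu\in\Lambda_x$ be effective, and let all $\nu_j\gg0$. Then there is a commutative square
$$
\begin{CD}
\CC^\circ_\mu @>{\on{sp}}>> \bigoplus\ \bigotimes_j\CC^\circ_{\lambda_j\cdot\tx_j(\eta)}\\
@V{\Wt(f)\circ c_\nu}VV @VV{\otimes c_{\nu_j}}V\\
\Wt_{\nu-\mu}(\Psi) @>{\sim}>> \bigoplus\ \bigotimes_j\Wt_{\nu_j-\lambda_j}(\CJ_!(\nu_j)).
\end{CD}
$$
The sums run over $\lambda_j\in\Lambda^{\on{pos}}$ with $\sum\lambda_j\cdot\tx=\mu$. The components of $\on{sp}$ are the specialization maps of $\CC^\circ$ along $\sum\lambda_j\cdot\tx_j:C\to\Conf$.
\end{lem}

\begin{proof}
Up to nilpotents, the fixed locus and the repeller of $\tau$ on $\Gr_C$ are the Grassmannians of $\CT$ and $\CB^-$. In case (I) this is \cite[Theorem A]{HR} combined with \eqref{e:Iwasawa}; case (II) is the usual split statement. Let $M^-$ be the part of the repeller of $M$ lying over the connected component of $t^{\nu-\mu}$ in the fixed locus. This component is finite over $C$.

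Let $K$ be the *-extension of $\boxtimes_j\CJ_!(\nu_j)$ from the geometric generic fiber, so that $K$ restricts to $\Psi$ on the special fiber. The bottom arrow is the specialization map for the direct image with compact supports of $K|_{M^-}$. It is an isomorphism because hyperbolic localization commutes with nearby cycles \cite[Theorem 3.3]{Ri2}.

Let $Q\subset C\times\Conf$ be the union of the graphs of the maps $\sum\lambda_j\cdot\tx_j$. The top arrow is the specialization map for the cohomology with compact supports of $Q\times_{\Conf}\CZ^\circ\to C$. This scheme is locally closed in the Grassmannian of $\CB^-$. Translate it by a loop in $\CT$ with divisor $\sum\nu_j\cdot\tx_j$. By Sect.~\ref{sss:fibers}, the result is, as a set, the intersection of $M^-$ with the translate of $S^0$, and it is contained in $M^\circ$. It is open in $M^-$, because $M$ lies in the translate of $\ol S{}^0$. Since $K|_{M^\circ}=\sfe[2|\nu|]$, extension by zero from this open subset gives the square.
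\end{proof}

\begin{prop}\label{p:inj}
Let $0\neq\mu\in\Lambda_x$ be effective. Then $\CC^\circ$ has no non-zero section supported at the point $\mu$.
\end{prop}

\begin{proof}
Such a section is killed by $\on{sp}$ in case (I). By Lemma \ref{l:square}, it suffices to show that $\Wt_{\nu-\mu}(f)$ is injective. If $\on{char}\sfe=0$, then $f$ itself is injective, since its source is simple.

In general, the image of $f$ corresponds by (d) to a $\cG^{I_x}$-submodule of $V^{\nu_1}$ which contains the highest weight line. Let $U=\bigoplus U_\lambda$ be the graded dual of $\CO(\cN)$, i.e., the algebra of distributions. For $\nu_1\gg0$ it acts injectively on this line in the finitely many degrees $\lambda$ with $\lambda\cdot\tx=\mu$. Hence the rank of $\Wt_{\nu-\mu}(f)$ is at least $\dim\CO(\cN^{I_x})_\mu$.

By semi-continuity, this dimension is at least its value in characteristic zero. That value bounds the multiplicity of $\nu-\mu$ in the irreducible representation of $\cG^{I_x}$ with highest weight $\nu$ in characteristic zero. This multiplicity equals $\dim\Wt_{\nu-\mu}(\CJ_!(\nu))$, which is independent of $\sfe$ by (b). So the rank is at least the dimension of the source.
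\end{proof}

\ssec{The estimate}

\begin{thm}\label{t:van}
The complex $\CC$ is a sheaf, and $\CC^\circ\to\CC$ is an isomorphism. For $D\neq0$, the !-fiber $\CC^!_D$ lives in degrees $\geq2$.
\end{thm}

\begin{proof}
We use induction on $|\theta|$, the case $\theta=0$ being clear. Let $\mathsf D\subset\Conf^\theta$ be the curve of divisors lying over a single point of $X$. Away from $\mathsf D$ all assertions follow from factorization.

The !-restriction of $\CC$ to $\mathsf D$ lives in perverse degrees $\geq1$, hence in ordinary degrees $\geq0$. So $\CC$ lives in degrees $\geq0$. Moreover, $\CC^!_\mu$ lives in degrees $\geq1$ for all $\mu\in\mathsf D$, and in degrees $\geq2$ for all but finitely many.

Fix $\mu\in\mathsf D$. We compute $\CC_\mu=R\Gamma_c(\CZ_\mu,\IC_\CZ)$ using the stratification of Sect.~\ref{sss:fibers}. By Proposition \ref{p:Zast}, formula \eqref{e:strata} and self-duality, the stalks of $\IC_\CZ$ on the stratum $\mu'$ are
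$$(\CC^!_{\mu'})^*[2|\mu-\mu'|].$$
This stratum has dimension $\leq|\mu-\mu'|$. Therefore:
\begin{itemize}
\item the open stratum contributes in degrees $\leq0$, with $\CC^\circ_\mu$ in degree $0$;
\item the strata with $0<\mu'<\mu$ contribute in degrees $\leq-2$, by induction;
\item the point $\fs(\mu)$ contributes $(\CC^!_\mu)^*$, in degrees $\leq-1$.
\end{itemize}
Hence $\CC_\mu$ is concentrated in degree $0$, and we have an exact sequence
$$0\to H^1(\CC^!_\mu)^*\to\CC^\circ_\mu\to\CC_\mu\to0.$$
So $\CC^\circ\to\CC$ is surjective, with kernel supported at finitely many points of $\mathsf D$. The kernel vanishes by Proposition \ref{p:inj}, and so does $H^1(\CC^!_\mu)$.
\end{proof}

\section{Presentation as a colimit}\label{s:colim}

In this section we prove Theorem \ref{t:A}(b). Put
$$\CK=\pi_R^!\IC_\glob[d],\qquad\CJ^\nu=t^{-\nu}\cdot\CJ_*(\nu)[2|\nu|].$$
We order the dominant elements by declaring $\nu\preceq\nu+\nu'$ for $\nu'$ dominant.

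\ssec{Construction of the maps}

\sssec{}
By Sect.~\ref{sss:Satake}(a), $\CJ^\nu$ is supported on $\ol S{}^0_R$. Its restriction to $S^0$ is the dualizing sheaf of the affine space $A_\nu=t^{-\nu}\CN(\CO_R)t^\nu\cdot1$. Rigidity gives
$$\RHom(\CJ^\nu,\CJ^{\nu+\nu'})=\bigl(\CJ_*(\nu+\nu')\star\CJ_*(\nu)^\vee\bigr)^!_{t^{\nu'}}[2|\nu'|].$$
This lives in degrees $\geq0$, because the convolution is perverse. Its $H^0$ is
$$\Hom\bigl(\CJ_!(\nu')\star\CJ_*(\nu),\CJ_*(\nu+\nu')\bigr)=\sfe,$$
as one sees by restricting to the open orbit. Over that orbit the convolution map is an isomorphism, so the generator restricts on $S^0$ to the natural map $\omega_{A_\nu}\to\omega_{A_{\nu+\nu'}}$. These generators are therefore closed under composition. Since the mapping spaces are discrete, they make $\nu\mapsto\CJ^\nu$ a functor.

\sssec{}
By \eqref{e:strata}, the !-restriction of $\CK$ to $S^{-\mu}$ is $\omega\otimes\CC^!_\mu[2|\mu|]$. The contribution of this orbit to $\RHom(\CJ^\nu,\CK)$ is
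$$\RHom\bigl(R\Gamma_c(S^{-\mu},\CJ^\nu),\CC^!_\mu[2|\mu|]\bigr).$$
The first argument lives in degree $-2|\mu|$. For $\mu\neq0$ the contribution thus lives in degrees $\geq2$, by Theorem \ref{t:van}. So the space of maps $\CJ^\nu\to\CK$ is discrete, and equals $\Hom(\omega_{A_\nu},\omega_{S^0})=\sfe$. We obtain a canonical map $\colim\CJ^\nu\to\CK$.

\ssec{Proof of Theorem \ref{t:A}(b)}

\sssec{}
Let $Z\subset\ol S{}^0_R$ be a subscheme of finite type. We must show that the cone $Q$ of $\CJ^\nu\to\CK$ has zero !-restriction to $Z$ for $\nu\gg0$.

Choose $m$ such that $Z$ meets only orbits $S^{-\mu}$ with $|\mu|\leq m$, and consider only such $\mu$. Let $N^n$ now denote the product over $R$ of the groups defined earlier. Choose $n$ such that $Z$ and all the $\CZ_\mu$ lie in the union of the affine spaces $N^nt^{-\mu}$. Take $\nu$ so large that $t^{-\nu}\CN(\CO_R)t^\nu\supset N^n$ and all $\nu-\mu$ are dominant.

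Then $\CJ^\nu$ is $N^n$-equivariant. So the !-restriction of $Q$ to $N^nt^{-\mu}$ has the form $\omega\otimes Q_\mu[2|\mu|]$, and $Q_0=0$. We show that $Q_\mu=0$ by induction on $|\mu|$.

\sssec{}\label{sss:cone}
Let $\mu\neq0$. The !-restriction of $\CJ_*(\nu)$ to the boundary of $\Gr^\nu$ lives in perverse degrees $\geq2$, by its definition as a truncation. Together with Theorem \ref{t:van}, this shows that $Q_\mu$ lives in degrees $\geq1$.

On the other hand, apply the functor
$$K\mapsto R\Gamma(\CZ_\mu,K|^!_{\CZ_\mu})[-2|\mu|].$$
By induction it sends $Q$ to $Q_\mu$. It sends $\CK$ to $(\CC_\mu)^*$, by Proposition \ref{p:Zast}, and it sends $\CJ^\nu$ to $\Wt_{\nu-\mu}(\CJ_!(\nu))^*$. Both live in degree $0$. So $Q_\mu$ lives in degrees $\leq0$, and hence vanishes. \qed

\section{Restriction to the strata}\label{s:strata}

In this section we identify the sheaf $\CC$, and prove Theorems \ref{t:B} and \ref{t:C}.

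\ssec{Digression: factorization sheaves attached to $\Gamma$-algebras}\label{ss:Fact}

\sssec{}
Let $A=\bigoplus_{\lambda\in\Lambda^{\on{pos}}}A_\lambda$ be a commutative algebra with $A_0=\sfe$ and finite-dimensional components. Let $\Gamma$ act on it with $\gamma A_\lambda=A_{\gamma\lambda}$. A sequence $\ul\lambda=(\lambda_1,\dots,\lambda_n)$ of non-zero elements of $\Lambda^{\on{pos}}$ defines a finite map
$$a_{\ul\lambda}:\tX^n\to\Conf,\qquad(\tx_j)\mapsto\textstyle\sum\lambda_j\cdot\tx_j.$$
We define
$$\Fact(A)\subset\bigoplus_{\ul\lambda}\,(a_{\ul\lambda})_*\sfe\otimes A_{\lambda_1}^*\otimes\dots\otimes A_{\lambda_n}^*$$
as the subsheaf of families $(u_{\ul\lambda})$ such that:
\begin{itemize}
\item[(i)] the family is invariant under permutations of the entries, and under the action of $\Gamma$ on each entry separately;
\item[(ii)] the restriction of $u_{\lambda_1,\lambda_2,\dots}$ to the diagonal $\tx_1=\tx_2$ is the image of $u_{\lambda_1+\lambda_2,\dots}$ under the dual of multiplication.
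\end{itemize}
For trivial $\Gamma$ this is the object $\Fact^{\on{coalg}}(A^*)$ of \cite[Sect. 2.3]{Ga2}. By construction, $\Fact(A)$ has no non-zero section supported at a point $D\neq0$.

\sssec{}
An element of the stalk at $D$ is a family indexed by the decompositions $D=\sum\lambda_j\cdot\tx_j$. By (i) it suffices to use the chosen point $\tx$ over each $x$, and by (ii) it suffices to use it once. This leaves a functional on a tensor product of copies of $A$, one for each $x$. What remains of (i) says that its value on a product does not change when $I_x$ acts on one factor. Thus
\begin{equation}\label{e:stalk Fact}
\Fact(A)_D=\bigotimes_x\,\bigl((A_{I_x})_{D_x}\bigr)^*,
\end{equation}
where $A_{I_x}$ is the quotient of $A$ by the ideal generated by the elements $\gamma a-a$, $\gamma\in I_x$.

\begin{lem}\label{l:Fact}
{\em(a)} We have $\on{add}_*(\Fact(A)\boxtimes\Fact(A'))\simeq\Fact(A\otimes A')$.

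{\em(b)} Let $\sfe[\Sigma]$ be the polynomial algebra on a finite $\Gamma$-set $\Sigma$ of homogeneous variables. Let $\Conf_\Sigma$ be the scheme of effective divisors on $(\tX\times\Sigma)/\Gamma$. Let $w:\Conf_\Sigma\to\Conf$ be the additive map with $(\tx,s)\mapsto\deg(s)\cdot\tx$. Then $w_*\sfe\simeq\Fact(\sfe[\Sigma])$.
\end{lem}

\begin{proof}
In (a), send two families to their entry-wise tensor product, omitting entries of degree zero. In (b), a sequence of $n$ monomials lifts $a_{\ul\lambda}$ to a map $\tX^n\to\Conf_\Sigma$, and we pull back sections along these lifts. Both maps are bijective on stalks by \eqref{e:stalk Fact}, since $(A\otimes A')_I=A_I\otimes A'_I$ and $\sfe[\Sigma]_I=\sfe[\Sigma/I]$.
\end{proof}

\ssec{Proof of Theorem \ref{t:B}}

By \eqref{e:strata} and Verdier duality, it suffices to construct an isomorphism $\CC\simeq\Fact(\CO(\cN))$.

\sssec{}
Over $X^\circ$, the sheaf $a_\lambda^*\CC=a_\lambda^*\CC^\circ$ is constant, because the group of changes of a local coordinate is connected. Its fiber is the space $L_\lambda=H_c^{2|\lambda|}(S^0\cap S^{-,-\lambda})$ for the split group $G_0$.

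We realize $\cG$ by means of the fiber functor $\bigoplus\Wt_\lambda$. Its tensor structure is given by fusion \cite[Sect. 6]{MV}, i.e., by the bottom arrow of Lemma \ref{l:square} in case (II). Let $v_\nu=c_\nu(1)$ be the highest weight vector of $V^\nu$.

For $\nu\gg0$, the source and target of $c_\nu:L_\lambda\to V^\nu_{\nu-\lambda}$ have the same dimension, by Sect.~\ref{sss:cone}. The map $U_\lambda\to V^\nu_{\nu-\lambda}$, $u\mapsto uv_\nu$, is also bijective. We obtain isomorphisms $\iota^\nu:L_\lambda\to U_\lambda$.

In case (II), $f$ is the map $V^{\nu_1+\nu_2}\to V^{\nu_1}\otimes V^{\nu_2}$ that sends $v_{\nu_1+\nu_2}$ to $v_{\nu_1}\otimes v_{\nu_2}$. So Lemma \ref{l:square} reads
\begin{equation}\label{e:coproduct}
(\iota^{\nu_1}\otimes\iota^{\nu_2})\circ\on{sp}=\Delta\circ\iota^{\nu_1+\nu_2},
\end{equation}
where $\Delta$ is the coproduct of $U$. The components $(\lambda,0)$ and $(0,\lambda)$ give $\iota^{\nu_1}=\iota^{\nu_1+\nu_2}=\iota^{\nu_2}$. Thus $\iota=\iota^\nu$ does not depend on $\nu$.

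The group $\Gamma$ acts on $G_0$, and hence on $\cG$ by transport of structure. The map $\iota$ is equivariant for this action. For $\alpha\in\Pi$ we have $S^0\cap S^{-,-\alpha}\simeq\BG_m$, and $\Gamma$ permutes the canonical generators of the lines $L_\alpha$. So the action on $\cG$ preserves a pinning, and is the action of Sect.~\ref{ss:setting}.

\sssec{}
Factorization and $\iota$ define maps
$$\phi_{\ul\lambda}:a_{\ul\lambda}^*\CC\to\sfe\otimes U_{\lambda_1}\otimes\dots\otimes U_{\lambda_n}$$
on the dense open subset of $\tX^n$ where the points have distinct images in $X^\circ$. On a smooth variety, a map from a sheaf to a constant sheaf extends uniquely from any dense open subset. So $\phi_{\ul\lambda}$ extends to $\tX^n$, and identities between such maps can be checked generically.

Condition (i) follows from the equivariance of $\iota$. Condition (ii) is an identity on $\tX^{n-1}$, which generically follows from factorization and \eqref{e:coproduct}. We obtain a map
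$$\phi:\CC\to\Fact(\CO(\cN)).$$
For the same reason, its stalks satisfy $\phi_D=\bigotimes_x\phi_{D_x}$.

\sssec{}
We show that $\phi$ is an isomorphism on $\Conf^\theta$, $\theta\neq0$, by induction on $|\theta|$. It is bijective at divisors lying over several points of $X$, by induction. At a divisor lying over one point of $X^\circ$, it equals $\iota$. This leaves finitely many points. Let $j$ be the embedding of their complement.

By Theorem \ref{t:van}, $\CC\to R^0j_*j^*\CC$ is an isomorphism. The map $\Fact(\CO(\cN))\to R^0j_*j^*\Fact(\CO(\cN))$ is injective. Since $j^*\phi$ is an isomorphism, so is $\phi$. \qed

\ssec{Proof of Theorem \ref{t:C}}

\sssec{}
Fix $x$ and put $I=I_x$. For $A$ as above, set
$$P(A)=\sum_{\mu\in\Lambda_x}\sum_i\dim H^i\bigl(\Fact(A)^!_\mu\bigr)\,q^iz^\mu.$$
By \eqref{e:strata}, factorization and self-duality, the theorem amounts to the identity
$$P(\CO(\cN))=\prod_{\beta\in\Phi_x}(1-q^2z^\beta)^{-1}.$$

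\'Etale locally near a divisor lying over $x$, the definition of $\Fact(A)$ involves only a neighborhood of $\tx$ and the action of $I$. So we may replace $X$ by $\tX/I$ and $\Gamma$ by $I$. By Lemma \ref{l:Fact} and the smoothness of $\Conf_\Sigma$,
\begin{equation}\label{e:P}
P(A\otimes A')=P(A)P(A'),\qquad P(\sfe[\Sigma])=\prod_{s\in\Sigma/I}(1-q^2z^{\deg(s)\cdot\tx})^{-1}.
\end{equation}

\sssec{}
Let $\Sigma'$ be the set of positive coroots of the form $\beta+\beta'$, where $\beta$ and $\beta'$ are $I$-conjugate coroots. They occur only in components of type $A_{2n}$ flipped by $I$, and the pair $\{\beta,\beta'\}$ is determined by its sum. Let $\Sigma_0$ be the set of the other positive coroots. Introduce variables $a_\beta$ of degree $\beta$ for $\beta\in\Sigma_0$. For each pair as above, introduce variables $b_\beta,b_{\beta'}$ of degree $\beta+\beta'$, and call their set $\Sigma_1$.

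Group together the root subgroups of $\cN$ whose roots are proportional in $\Lambda_I\otimes\mathbb Q$, and use a Chevalley--Steinberg system \cite[Sect. 4.1]{BT}. This writes $\cN$, as a scheme with $I$-action, as a product of affine lines and Heisenberg groups which are permuted by $I$. The flip acts on a Heisenberg group by $(a,a',b)\mapsto(a',a,aa'-b)$. Hence
$$\CO(\cN)=\sfe[\Sigma_0\sqcup\Sigma_1]/(b_\beta+b_{\beta'}-a_\beta a_{\beta'}),$$
with $I$ permuting the variables. In characteristic zero this gives $\CO(\cN^I)=\sfe[\Sigma_0/I]$, so the degree map identifies $\Sigma_0/I$ with $\Phi_x$.

If $\Sigma'$ is non-empty, then $2$ is invertible in $\sfe$ by (H), and $\CO(\cN)$ is freely generated by the $a_\beta$ and the differences $b_\beta-b_{\beta'}$. Adjoining the sums $b_\beta+b_{\beta'}$, we obtain in all cases an equivariant isomorphism
$$\CO(\cN)\otimes\sfe[\Sigma']\simeq\sfe[\Sigma_0]\otimes\sfe[\Sigma_1].$$
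Since $\Sigma_1/I\to\Sigma'/I$ is a bijection preserving degrees, \eqref{e:P} gives $P(\CO(\cN))=P(\sfe[\Sigma_0])$. \qed

\ssec{Hypothesis (H) cannot be dropped}\label{ss:example}

\sssec{}
Let $\on{char}k\neq2$, and let $\tX\to X$ be the map $u\mapsto u^2$ of projective lines. Let $\CG$ be the special unitary group of the form $h(a)=a_1\bar a_3-a_2\bar a_2+a_3\bar a_1$ on $\CO_{\tX}^3$. This is a special model, with $X'=\tX$. We may take $Y=\{h=0\}$ and $\delta=a_1$.

A point of $\CZ$ over the divisor $w\in\BA^1\subset X'$ is an isotropic vector of polynomials $(u-w,a_2,a_3)$, taken modulo $\CN^-(k[u^2])$. Using this group we can uniquely arrange that $a_2$ and the even part of $a_3$ are constants $b$ and $c$. The equation $h=0$ then kills the odd part of $a_3$, and becomes
$$b^2+2wc=0.$$
So this part of $\CZ$ is the cone $\BA^2/\{\pm1\}$.

Let $\on{char}\sfe=2$. The IC sheaf of this cone has stalks in degrees $-2$ and $-1$ at the vertex. Thus $H^1(\CC^!_\mu)\neq0$ for the divisor $\mu$ given by $w=0$. Sect.~\ref{s:glob} does not use (H), so \eqref{e:strata} still holds. Hence Theorems \ref{t:A}(b) and \ref{t:C} fail. So does Theorem \ref{t:B}, since $\Fact(\CO(\cN))$ is the constant sheaf on the component $X'$ of $\Conf$.

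\begin{rem}
The input that is missing in this example is Sect.~\ref{sss:Satake}(d). The smallest non-trivial Schubert variety has the singularity $\BA^2/\mu_4$, so its IC sheaf has two-dimensional cohomology when $\on{char}\sfe=2$. The simple module of the group scheme $\cG^{I_x}$ with the same highest weight has dimension three.
\end{rem}

\section{Arbitrary parahoric models}\label{s:parahoric}

In this section $\on{char}\sfe=0$, and we prove Theorem \ref{t:D}.

\ssec{The statement}\label{ss:parahoric statement}

\sssec{}
Let $\CG'$ be a parahoric model with facets $\mathbf f_x$. Call \emph{dominant} the directions in the apartment in which the $t^\nu$ with dominant $\nu$ translate. Let $\mathbf a_x$ be the alcove adjacent to $\mathbf f_x$ that lies on the dominant side of all walls through $\mathbf f_x$.

The walls parallel to those of the dominant chamber cut the apartment into parallelepipeds. The least dominant corner of the one containing $\mathbf a_x$ is a special vertex $\mathbf v_x$. If $\mathbf f_x$ is special, then $\mathbf v_x=\mathbf f_x$. Let $\CG$ be the special model with vertices $\mathbf v_x$. We keep the previous notation for it.

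\sssec{}
Let $R$ be a finite non-empty set outside of which $\CG'=\CG$, and put $\Gr'_R=G(F_R)/\CG'(\CO_R)$. For dominant $\nu$, let $\CL^\nu$ be the IC sheaf of the closure of $\CG(\CO_R)t^\nu\subset\Gr'_R$, and let $n_\nu$ be the dimension of this orbit.

Let $\CM_R$ classify $\CG'$-torsors $\CP'$ on $X$ with a section of $Y_{\CP'}$ over $X-R$ that generically lands in $Y^\circ$. Bounding the poles writes $\CM_R$ as a union of closed algebraic substacks. We have a map $\pi':\Gr'_R\to\CM_R$ and a monomorphism $\Bun_{\CN'}\to\CM_R$. We let $\IC'_\glob$ be the IC sheaf of the closure of the image of the latter. Theorem \ref{t:D} describes $\pi'^!\IC'_\glob[d']$.

\ssec{Proof of Theorem \ref{t:D}}

\sssec{}
Every $N(F_R)$-orbit in $\Gr'_R$ contains a unique point $y$ whose facets lie in the apartments of $T$. Let $\CN^y$ be the closure of $N$ in the corresponding model, and $d_y=\dim\Bun_{\CN^y}$.

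Suppose that the facets of $t^\nu y$ lie in the closed dominant chambers with vertices $\mathbf v_x$. This holds for $\nu\gg0$, and for all dominant $\nu$ if $y=1$. Then $\CB^-(\CO_R)$ fixes $t^\nu y$, so $\CN(\CO_R)t^\nu y$ is open in $\CG(\CO_R)t^\nu y$. It is isomorphic to $t^{-\nu}\CN(\CO_R)t^\nu/\CN^y(\CO_R)$. This is the fiber of the map from $\Bun_{\CN^y}$ to the stack of torsors under the twist of $\CN$ by $\CO(\nu)$, which has dimension $d-2|\nu|$. Hence
\begin{equation}\label{e:dim}
\dim\CG(\CO_R)t^\nu y=d_y-d+2|\nu|.
\end{equation}
In particular $n_\nu=d'-d+2|\nu|$.

\sssec{}
We claim that
\begin{equation}\label{e:Steinberg}
\CJ_*(\nu)\star\CL^0\simeq\CL^\nu.
\end{equation}
It suffices to check this for one $x$, after pullback to the full affine flag variety. There $\CL^\nu$ becomes, up to a shift, the IC sheaf of the orbit of $t^\nu\mathbf a_x$. Indeed, among the alcoves adjacent to $t^\nu\mathbf f_x$, this one is the farthest from $\mathbf v_x$. By the choice of $\mathbf v_x$, the alcove $\mathbf a_x$ is restricted with respect to it.

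For a split adjoint group and a restricted alcove, \eqref{e:Steinberg} is \cite[Theorem 1.3.5]{ABBGM}. By the decomposition theorem, it is equivalent to an identity between Kazhdan--Lusztig basis elements, which depends only on the affine Weyl group as a Coxeter group. The same translation applies to $G_{F_x}$, whose Schubert varieties have Bott--Samelson resolutions by iterated $\BP^1$-bundles. Every affine Weyl group arises from a split adjoint group, for which all special vertices are conjugate. This proves the claim.

\sssec{}
Consider the stack classifying $(\CP,\kappa)\in\BunNb$ together with a $\CG'$-torsor $\CP'$, identified with $\CP$ over $X-R$, whose relative position lies in the support of $\CL^0$. It is proper over $\CM_R$. Let $K$ be the direct image of the twisted product of $\IC_\glob$ and $\CL^0$. It is self-dual, and does not change when $R$ is enlarged. By base change, Theorem \ref{t:A}(b) and \eqref{e:Steinberg},
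\begin{equation}\label{e:K}
\pi'^!K[d]\simeq\CK\star\CL^0\simeq\colim_\nu\ t^{-\nu}\cdot\CL^\nu[2|\nu|].
\end{equation}
A !-fiber of $\CJ^\nu\star\CL^0$ depends only on the !-restriction of $\CJ^\nu$ to a fixed projective variety. So the !-fibers in \eqref{e:K} are eventually constant. It remains to show that $K\simeq\IC'_\glob$.

\sssec{}
Take a $k$-point $m$ of $\CM_R$, whose defect outside $R$ lies over exactly $r$ points of $X$. Let $R'$ be the union of $R$ and these points. By Lemma \ref{l:unip}, $m$ is the image of a point of an orbit $N(F_{R'})y\subset\Gr'_{R'}$.

Apply \eqref{e:K} for $R'$, together with \eqref{e:dim}. The IC axioms for $\CL^\nu$ gain one degree at each $x\in R$ with $y_x\neq1$. At each of the $r$ additional points we gain two degrees, since there $\CL^\nu$ is a costandard sheaf. So $K^!_m$ lives in degrees $>d_y+r$ if $y\neq1$. If $y=1$, it is one-dimensional and lives in degree $d'$. By self-duality,
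\begin{equation}\label{e:support}
K_m\text{ lives in degrees }<-(d_y+r)\ \text{ if }y\neq1,\qquad K_m\simeq\sfe[d']\ \text{ if }y=1.
\end{equation}

Fix $r$, the $y_x$ for $x\in R$, and the component of $\Conf$ containing the defect outside $R$. This defect then varies in a family of dimension $\leq r$. For each of its values, the corresponding points of $\CM_R$ are the $\CN^y$-torsors. So these points form a constructible set of dimension $\leq d_y+r$, and such sets cover $\CM_R$.

Hence \eqref{e:support} says that the generic stalk of $K$ on an irreducible closed substack $Z$ lives in degrees $<-\dim Z$, unless $Z$ is the closure of $\Bun_{\CN'}$. Since $K$ is self-dual, it is the IC sheaf of this closure with coefficients in a local system of rank one. By \eqref{e:K}, the pullback of $K$ to $N(F_R)/\CN'(\CO_R)$ is constant. This ind-scheme is contractible over $\Bun_{\CN'}$ by Lemma \ref{l:unip}, so the local system is trivial. \qed

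\begin{thebibliography}{ABBGM}

\bibitem[ABBGM]{ABBGM} S.~Arkhipov, R.~Bezrukavnikov, A.~Braverman, D.~Gaitsgory and I.~Mirkovi\'c, \emph{Modules over the small quantum group and semi-infinite flag manifold}, Transform. Groups {\bf 10} (2005).

\bibitem[ADR1]{ADR1} P.~Achar, G.~Dhillon and S.~Riche, \emph{Semiinfinite sheaves on affine flag varieties}, arXiv:2503.18412.

\bibitem[ADR2]{ADR2} P.~Achar, G.~Dhillon and S.~Riche, \emph{Modular intersection cohomology of Drinfeld's compactifications}, arXiv:2505.17953.

\bibitem[ALRR]{ALRR} P.~Achar, J.~Louren\c co, T.~Richarz and S.~Riche, \emph{A modular ramified geometric Satake equivalence}, arXiv:2403.10651.

\bibitem[Bar]{Bar} J.~Barlev, \emph{D-modules on spaces of rational maps}, Compos. Math. {\bf 150} (2014).

\bibitem[BFGM]{BFGM} A.~Braverman, M.~Finkelberg, D.~Gaitsgory and I.~Mirkovi\'c, \emph{Intersection cohomology of Drinfeld's compactifications}, Selecta Math. {\bf 8} (2002).

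\bibitem[BKK]{BKK} P.~Baumann, J.~Kamnitzer and A.~Knutson, \emph{The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}, Acta Math. {\bf 227} (2021).

\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES {\bf 60} (1984).

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups {\bf 19} (2014).

\bibitem[DL]{DL} G.~Dhillon and S.~Lysenko, \emph{Semi-infinite parabolic IC-sheaf}, arXiv:2310.06386; \emph{II: the Ran space version}, arXiv:2508.01527.

\bibitem[FFKM]{FFKM} B.~Feigin, M.~Finkelberg, A.~Kuznetsov and I.~Mirkovi\'c, \emph{Semiinfinite flags II. Local and global intersection cohomology of quasimaps' spaces}, arXiv:alg-geom/9711009.

\bibitem[FH]{FH} J.~F\ae rgeman and A.~Hayash, \emph{Parabolic geometric Eisenstein series and constant term functors}, preprint (2025).

\bibitem[Ga1]{Ga1} D.~Gaitsgory, \emph{The semi-infinite intersection cohomology sheaf}, Adv. Math. {\bf 327} (2018).

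\bibitem[Ga2]{Ga2} D.~Gaitsgory, \emph{The semi-infinite intersection cohomology sheaf-II: the Ran space version}, arXiv:1708.07205.

\bibitem[Ha]{Ha} A.~Hayash, \emph{Semi-infinite flags and Zastava spaces}, arXiv:2311.13067.

\bibitem[He]{He} J.~Heinloth, \emph{Uniformization of $\CG$-bundles}, Math. Ann. {\bf 347} (2010).

\bibitem[HR]{HR} T.~Haines and T.~Richarz, \emph{The test function conjecture for parahoric local models}, J. Amer. Math. Soc. {\bf 34} (2021).

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. {\bf 166} (2007).

\bibitem[Ri1]{Ri1} T.~Richarz, \emph{Affine Grassmannians and geometric Satake equivalences}, Int. Math. Res. Not. (2016).

\bibitem[Ri2]{Ri2} T.~Richarz, \emph{Spaces with $\BG_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. {\bf 28} (2019).

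\bibitem[RS]{RS} S.~Riche and Q.~Situ, \emph{Parabolic semiinfinite sheaves on affine flag varieties}, arXiv:2611.14378.

\bibitem[Zh]{Zh} X.~Zhu, \emph{The geometric Satake correspondence for ramified groups}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 48} (2015).

\end{thebibliography}

\end{document}
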